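\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Blow-up for space-time fractional NLS]{Finite-time blow-up for the defocusing space-time fractional NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

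\begin{document}

\begin{abstract}
We prove that memory destroys global existence for the defocusing Schr\"odinger equation $i^\beta\partial_t^\beta u=(-\Delta)^{\alpha/2}u+|u|^{p-1}u$. In every dimension, for $0<\alpha\le2$, $\frac12<\beta<1$ and every odd $p>\frac{1+\beta}{1-\beta}$, there are smooth compactly supported data whose solution blows up in finite time, even in $L^2$. If $\alpha<2\beta$ the blow-up is stable, and it occurs for all large multiples of any nonzero Schwartz function. We determine the exact rate and the profile. The proof combines a positivity property of the Caputo derivative in self-similar variables with an energy estimate that overcomes the loss of derivatives without any smoothing effect.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Defocusing space-time fractional NLS}

This article is about the initial value problem
\begin{equation}\label{eq}
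\left\{\begin{array}{ll}
i^\beta\partial_t^\beta u&=(-\Delta_x)^{\alpha/2}u+g(u),\qquad (t,x)\in(0,\infty)\times\RR^d,\\
u|_{t=0}&=f,
\end{array}\right.
\end{equation}
where $g(u)=|u|^{p-1}u$ with $p\ge3$ odd, $i^\beta=e^{i\pi\beta/2}$, and
\[
\partial_t^\beta u(t)=\frac1{\Gamma(1-\beta)}\int_0^t(t-t')^{-\beta}\,\partial_tu(t')\,dt'
\]
is the Caputo derivative. We always assume $d\ge1$, $0<\alpha\le2$ and $\frac12<\beta<1$.

For $\beta=1$ this is the defocusing version of Laskin's equation \cite{Laskin,HS}. On the line, with $\alpha>1$, its mass and energy control the $L^\infty$ norm, so smooth solutions are global for every $p$.

The operator $i^\beta\partial_t^\beta$ was introduced by Naber \cite{Naber} to model memory. Grande \cite{Grande} proposed the nonlinear problem and proved that it is locally well-posed on the line when
\begin{equation}\label{grande}
2>\alpha>\frac{\sigma+1}2,\qquad \sigma=\frac\alpha\beta ,
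\end{equation}
a condition which forces $\beta>\frac12$. He pointed out that the usual conservation laws fail and that the local result cannot simply be iterated, and he left global well-posedness open. Later, Lee \cite{Lee} obtained Strichartz estimates for the linear flow, and Yang and Zhou \cite{YZ} proved further local results, as well as small-data global existence for $\alpha>2$. The equation with $i$ in place of $i^\beta$ is dissipative and behaves differently, see \cite{SZL}. Another model with memory, built on $(\partial_t-i\Delta)^s$, is studied by Garofalo and Staffilani \cite{GS}.

We show that global well-posedness fails. However close $\beta$ is to $1$, the defocusing equation has singular solutions for all large $p$.

\subsection{Background about blow-up}

The earlier nonexistence results that we know for time-fractional Schr\"odinger equations concern nonlinearities without gauge invariance, such as $\lambda|u|^p$ \cite{ZSL,KF}. They rely on the test function method, which needs the nonlinearity to have a sign. For the classical defocusing NLS, blow-up is an energy-supercritical phenomenon, first exhibited by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. The singularities found here already occur in dimension one.

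They are governed by the equation without dispersion,
\begin{equation}\label{ode}
i^\beta\partial_t^\beta\Phi=g(\Phi),\qquad\Phi(0)=1 .
\end{equation}
If $\beta=1$ then $|\Phi|$ is constant. If $\beta=\frac12$, however, \eqref{ode} is the equation for the value at the origin of a one-dimensional Schr\"odinger wave with a \emph{focusing} point nonlinearity. For that model, blow-up from localized data was proved by Adami and Teta \cite{AT}, and explicit self-similar profiles were found by Holmer and Liu \cite{HL}.

Singularities driven by an ODE were constructed in \cite{CMZ,CHM} for Schr\"odinger equations with a nonconservative source term, by solving backwards from the blow-up time. The memory rules out that approach here, since \eqref{eq} can only be solved forwards from $t=0$.

\subsection{Background and properties of the equation}

Let $I^\beta G(t)=\frac1{\Gamma(\beta)}\int_0^t(t-t')^{\beta-1}G(t')\,dt'$ and $H^\infty=\bigcap_sH^s(\RR^d)$. A \emph{smooth solution} of \eqref{eq} is a function $u\in C([0,T),H^\infty)$ with
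\[
u=f+i^{-\beta}I^\beta\big((-\Delta)^{\alpha/2}u+g(u)\big).
\]
Other equations involving $\partial_t^\beta$ are understood in the same way. Every $f\in H^\infty$ has a unique maximal smooth solution, see Proposition \ref{local}.

Set
\[
\gamma=\frac\beta{p-1},\qquad m(\lambda)=i^\beta\,\frac{\Gamma(\lambda+\beta)}{\Gamma(\lambda)} .
\]
If the memory integral starts at $-\infty$, then $i^\beta\partial_t^\beta(T-t)^{-\lambda}=m(\lambda)(T-t)^{-\lambda-\beta}$. So $A(T-t)^{-\gamma+i\kappa}$, with $A>0$ and $\kappa\in\RR$, solves the dispersionless equation precisely when
\begin{equation}\label{kappa}
m(\gamma-i\kappa)=A^{p-1}.
\end{equation}
Our standing hypothesis is
\begin{equation}\label{super}
p>\frac{1+\beta}{1-\beta},\qquad\text{that is,}\qquad\gamma<\frac{1-\beta}2 .
\end{equation}
We prove in Section \ref{sec:ode} that \eqref{kappa} then has exactly one solution $(\kappa,A)$, and that $\Phi$ blows up at a finite time $T_0$. These three numbers depend only on $\beta$ and $p$.

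\subsection{Statement of results}

We begin with a choice of parameters that satisfies \eqref{grande}.

\begin{theorem}\label{model}
Let $f\in\mathcal S(\RR)$ be nonzero. For all sufficiently large $\lambda$, the solution of
\[
i^{\frac45}\partial_t^{\frac45}u=(-\Delta_x)^{\frac34}u+|u|^{10}u,\qquad u|_{t=0}=\lambda f,
\]
blows up at a finite time $T$, and $(T-t)^{\frac2{25}}\norm{u(t)}_{L^\infty}\to A$ as $t\to T$.
\end{theorem}

We say that a smooth solution on $[0,T)$ has an \emph{ODE-type blow-up} at $T<\infty$ if
\begin{equation}\label{profile}
\sup_{x\in\RR^d}\Big|u(t,x)-\frac{a_*(x)}{(\Theta_*(x)-t)^{\gamma-i\kappa}}\Big|\le C(T-t)^{-\gamma+c}\qquad\text{as }t\to T
\end{equation}
for some $c,C>0$. Here $\Theta_*\in C^2(\RR^d)$ has minimum value $T$, and $a_*$ is continuous, with $|a_*|\le A$ everywhere and $|a_*|=A$ wherever $\Theta_*=T$. This implies
\[
\lim_{t\to T}(T-t)^\gamma\norm{u(t)}_{L^\infty}=A .
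\]
Theorem \ref{model} is a special case of the next result.

\begin{theorem}\label{thA}
Assume \eqref{super} and $\alpha<2\beta$. There is an integer $N=N(d,\alpha,\beta,p)$, and for each $R>0$ a number $\lambda_R>0$, with the following property. If $f\in H^\infty$ satisfies
\begin{equation}\label{criterion}
\norm f_{H^N}<R\,\norm f_{L^\infty}\qquad\text{and}\qquad\norm f_{L^\infty}>\lambda_R,
\end{equation}
then the solution of \eqref{eq} has an ODE-type blow-up at a finite time $T$. For fixed $R$, we have $T\norm f_{L^\infty}^{1/\gamma}\to T_0$ uniformly as $\norm f_{L^\infty}\to\infty$.
\end{theorem}

Condition \eqref{criterion} is open in the $H^N$ topology, so this blow-up is stable. For general $\alpha$ we use data that are flat near their maximum.

\begin{theorem}\label{thB}
Assume \eqref{super}, and let $k>\sigma$ be an even integer. There is a nonnegative $f\in C_c^\infty(\RR^d)$ such that the solution of \eqref{eq} has an ODE-type blow-up at a finite time $T$, with
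\[
\Theta_*(x)-T\sim\min(|x|^k,1).
\]
In particular $\norm{u(t)}_{L^2}\gtrsim(T-t)^{\frac d{2k}-\gamma}$ near $T$, which tends to infinity if $k>\frac d{2\gamma}$.
\end{theorem}

\begin{rem}
Theorem \ref{thB} covers every pair $(\alpha,\beta)$ in \eqref{grande}. For the model pair $(\frac74,\frac78)$ of \cite{Grande} it applies when $p\ge17$. It also covers the usual Laplacian, for instance the quintic equation with $\frac12<\beta<\frac23$. On compact time intervals, smooth solutions lie in the uniqueness class of \cite{Grande}. This follows from Sobolev embedding and the boundedness of $I^\beta:L^2_t\to L^\infty_t$.
\end{rem}

\begin{rem}
The question of norm inflation below the critical regularity $s_c=\frac d2-\frac\alpha{p-1}$ is also raised in \cite{Grande}. Take $u$ from Theorem \ref{thB} with $k>\frac d{2\gamma}$, and consider the solutions $\lambda^{\frac\alpha{p-1}}u(\lambda^\sigma t,\lambda x)$ as $\lambda\to\infty$. For $0\le s<s_c$, their data tend to zero in $H^s$, while their $H^s$ norms become infinite at times that tend to zero.
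\end{rem}

\begin{rem}
The exponent in \eqref{super} is optimal for the existence of the self-similar profile, see Remark \ref{optimal}. We make no claim about global existence for smaller $p$, nor about blow-up for $\beta\le\frac12$ or for the focusing sign.
\end{rem}

\begin{rem}
Several ideas in the proof come from other problems. The corrections to the energy in Section \ref{sec:linear} are of normal form type, as in \cite{HITW}. Letting high norms grow at a controlled rate, and then recovering almost sharp low-order bounds by interpolation, is the strategy of \cite{FRS}; see also \cite{KL}. Section \ref{sec:ode} uses self-similar variables as in Giga and Kohn \cite{GK}, and the method of positive definite Volterra kernels \cite{Staffans}. The topological selection of finitely many parameters is in the spirit of \cite{BK,MZ}.
\end{rem}

\subsection{Notation}

We write $X\lesssim Y$ for $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants may always depend on $d,\alpha,\beta,p$. We set $D=-i\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The norm of $L^2(\RR^d)$ is $\norm\cdot$, and $\langle v,w\rangle=\int v\bar w$. The following symbols are used throughout:
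\begin{itemize}
\item $r=\sigma-\alpha$, the number of derivatives lost in the Duhamel formula;
\item $\rho=\frac r\alpha=\frac1\beta-1$, which lies in $(0,1)$ because $\beta>\frac12$;
\item $z=\gamma-i\kappa$ and $m_*=m(z)=A^{p-1}$;
\item $\theta=1-t$, and likewise $\theta'=1-t'$.
\end{itemize}
Note that $p\gamma=\gamma+\beta$. We will often use the Beta integral
\begin{equation}\label{beta}
\int_{-\infty}^t(t-t')^{a-1}(T-t')^{-a-b}\,dt'=B(a,b)\,(T-t)^{-b},\qquad a,b>0,\ t<T .
\end{equation}

\subsection{Outline}

Section \ref{sec:linear} shows that pointwise bounds on $u$ and $\nabla u$ control the higher derivatives with an arbitrarily small loss. As a result, dispersion is negligible as long as $u$ varies on scales much larger than $(T-t)^{1/\sigma}$. Section \ref{sec:ode} proves that $\Phi$ blows up self-similarly, and that this behavior survives a small forcing. In Section \ref{sec:proof} we apply that result at each point $x$, recover the pointwise bounds, and prove Theorems \ref{thA} and \ref{thB}. Appendix \ref{sec:app} contains the local theory.

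\section{Linear estimates}\label{sec:linear}

If $u$ solves \eqref{eq}, then $T^\gamma u(Tt,x)$ solves the same equation with a factor $\epsilon=T^\beta$ in front of the Laplacian. We also insert a regularizing parameter $0\le\mu\le\pi\beta/4$ and study
\begin{equation}\label{resc}
i^\beta\partial_t^\beta u=hu+g(u),\qquad h=e^{-i\mu}\epsilon|D|^\alpha,\qquad0\le t<1 .
\end{equation}
The length scale of the dispersion at time $t$ is $\ell=\epsilon^{1/\alpha}\theta^{1/\sigma}$. We put
\[
P=\ell|D|,\qquad\norm w_{(s)}=\norm{\langle\ell D\rangle^sw},
\]
so that $h=e^{-i\mu}\theta^{-\beta}P^\alpha$.

The solution of $i^\beta\partial_t^\beta w=hw+G$ is
\[
w(t)=E_0(t)w(0)+\int_0^tE_1(t-t')G(t')\,dt',
\]
where $E_0(t)=E_\beta(i^{-\beta}t^\beta h)$ and $E_1(t)=i^{-\beta}t^{\beta-1}E_{\beta,\beta}(i^{-\beta}t^\beta h)$ are Mittag-Leffler multipliers. As in \cite{Grande}, we separate their oscillatory parts. The asymptotic expansion in \cite[Theorem 1.3]{Podlubny} gives, at the level of symbols,
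\begin{equation}\label{ML}
\begin{gathered}
E_0(t)=\tfrac1\beta e^{-ith^{1/\beta}}+R_0(t),\qquad E_1(t)=-\tfrac i\beta h^\rho e^{-ith^{1/\beta}}+R_1(t),\\
|R_0(t)|+t^{1-\beta}|R_1(t)|\lesssim(1+t^\beta|h|)^{-1},
\end{gathered}
\end{equation}
uniformly in $\mu$.

For $\mu>0$ we have $|E_0|\lesssim1$ and $|E_1|\le C_\mu t^{\beta-1}$, so no derivatives are lost. Picard iteration in $H^s$, $s>\frac d2$, then gives a unique local smooth solution of \eqref{resc}, depending continuously on $f$ and $\epsilon$. By Moser's inequality and the singular Gronwall lemma, it continues as long as $\norm u_{L^\infty}$ stays bounded. All estimates below are uniform as $\mu\to0$.

\subsection{$L^\infty_TL^2_x$ estimates - modified energy}

Let $\cV w=Vw+W\bar w$, with $V$ real. For a vector $\mathbf w$, write $\nabla\cV\cdot\mathbf w=\nabla V\cdot\mathbf w+\nabla W\cdot\bar{\mathbf w}$. Let $\cS=-\ell^2\nabla\langle\ell D\rangle^{-2}$, which approximates $\nabla\Delta^{-1}$ at high frequencies. Differentiating \eqref{resc} $N$ times will lead to
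\begin{equation}\label{lin}
i^\beta\partial_t^\beta w=hw+G,\qquad G=\cV w+N\,\nabla\cV\cdot\cS w+F .
\end{equation}
Below, $J=J(d)\ge4$ is a fixed large integer.

\begin{proposition}\label{energy}
Let $t^*<1$, $N\ge0$ and $K\ge1$. Let $w,G\in C([0,t^*],H^\infty)$ satisfy \eqref{lin}, where
\begin{gather*}
\theta^\beta|(V,W)|\le K,\qquad\theta^{1+\beta}|\partial_t(V,W)|\le Kt^{\beta-1},\\
\theta^\beta\ell^j|\nabla^j(V,W)|\le L\quad(1\le j\le J).
\end{gather*}
There are $C_1,\mu_1>0$, depending only on $K,L,N$, such that for $\mu\le\mu_1$ and $\Lambda\ge C_1$,
\begin{equation}\label{en}
\sup_{[0,t^*]}\theta^\Lambda\norm w\le C_1\norm{w(0)}+C_1\Lambda^{-\beta}\sup_{[0,t^*]}\theta^{\Lambda+\beta}\norm F_{(2)} .
\end{equation}
If $L\le L_0(K,N)$, then $C_1$ can be chosen to depend only on $K$.
\end{proposition}

\begin{proof}
We prove the last assertion. Thus $(N+1)L\le1$, and implicit constants depend only on $K$. The general case is the same argument, with constants that also depend on $L$ and $N$. A tilde will denote multiplication by $\theta^\beta$.

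\textbf{Step 1.} By \eqref{ML}, $w=v+y$, where $y=R_0w(0)+R_1*G$ and
\begin{equation}\label{veq}
i\theta\,\partial_tv=e^{-i\mu/\beta}P^\sigma v+\tfrac1\beta e^{-i\rho\mu}P^r\tilde G,\qquad v(0)=\tfrac1\beta w(0).
\end{equation}
Let $\mathcal A=\sup\theta^\Lambda(\norm w+\norm{\tilde F}_{(2)})$, so that $\norm G\lesssim\mathcal A\theta^{-\Lambda-\beta}$. Since $\rho<1$, for every $\tau>0$ we have
\[
\langle\ell\xi\rangle^r\lesssim\big(1+(\theta/\tau)^{1-\beta}\big)(1+\tau^\beta|h|).
\]
Using \eqref{ML}, and \eqref{beta} with $a=\beta$ and $a=2\beta-1$, we get
\begin{equation}\label{y}
\norm y\lesssim\norm{w(0)}+\Lambda^{-\beta}\mathcal A\theta^{-\Lambda},\qquad
\norm y_{(r)}\lesssim t^{\beta-1}\norm{w(0)}+\mathcal A\theta^{-\Lambda}.
\end{equation}

\textbf{Step 2.} We collect some estimates at a fixed time. For these we dilate $x$ so that $\ell=1$. Let $\cT=D\langle D\rangle^{r-2}$, which has order $r-1<1$. We use three standard facts about a function $a$:
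\begin{itemize}
\item multiplication by $a$ is bounded on $H^s$ for $0\le s\le4$;
\item $[\cT,a]$ is bounded on $L^2$;
\item $i[P^s,a]-s\nabla a\cdot D\langle D\rangle^{s-2}$ maps $H^{\max(s-2,0)}$ to $L^2$ for $0<s<4$.
\end{itemize}
In each case the norm is $O(\norm a_{C^{J-1}})$. These follow from the pseudodifferential calculus, since $|\xi|^s$ is a smooth symbol plus a bounded function of compact support.

The symbol of $\cT$ is odd, so the transpose of $\cT$ is $-\cT$. Also $P^r\cS+i\cT$ is bounded. Hence, for a vector field $\mathbf a$,
\begin{equation}\label{odd}
\begin{aligned}
\Big|\int v\,\mathbf a\cdot\cT v\Big|&\lesssim\norm{\mathbf a}_{C^{J-1}}\norm v^2,\\
\norm{P^r(\mathbf a\cdot\cS v)+i\,\mathbf a\cdot\cT v}&\lesssim\norm{\mathbf a}_{C^{J-1}}\norm v .
\end{aligned}
\end{equation}
For $M\ge1$ let $B_M=(M+P^\alpha)^{-1}$. Then $\norm{B_Mv}_{(r)}\lesssim M^{\rho-1}\norm v$, and $D\langle D\rangle^{\sigma-2}B_M-\cT$ has norm $O(M)$. Since $\sigma-2\le r$, we obtain, as operators on $L^2$,
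\begin{equation}\label{comm}
i[P^\sigma,a]B_M=\sigma\nabla a\cdot\cT+O(M^{\rho-1}+ML),\qquad a=\tilde V\text{ or }\overline{\tilde W}.
\end{equation}

\textbf{Step 3.} Suppose first that $\mu=0$. In the variables of Step 2, put
\begin{gather*}
X=\re\langle\nabla\tilde V\cdot\cT v,v\rangle,\qquad Y=\im\int\overline{\tilde W}\,v\,P^rv,\\
\mathcal R=t^{\beta-1}\norm v\big(\norm v+\norm y_{(r)}+\norm{\tilde F}_{(2)}\big).
\end{gather*}
Then
\begin{equation}\label{dv}
\frac\theta2\frac d{dt}\norm v^2=\frac1\beta\im\langle P^r\tilde G,v\rangle=-\frac1\beta\Big(\big(N+\tfrac r2\big)X+Y\Big)+O(\mathcal R).
\end{equation}
Indeed, the terms of $\tilde G$ containing $y$ or $F$ contribute $O(\mathcal R)$. The term $\tilde Vv$ gives $-\frac12\langle i[P^r,\tilde V]v,v\rangle=-\frac r2X+O(\norm v^2)$, and $\tilde W\bar v$ gives $-Y$. By \eqref{odd}, the term $N\nabla\tilde V\cdot\cS v$ gives $-NX+O(\norm v^2)$, and $N\nabla\tilde W\cdot\cS\bar v$ gives $O(\norm v^2)$.

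To cancel $X$ and $Y$ we introduce
\[
Q_1=\re\langle\tilde VB_{M_1}v,v\rangle,\qquad Q_2=\re\int\overline{\tilde W}\,v\,B_{M_2}v .
\]
When $\theta\frac d{dt}$ falls on $\tilde V$, $\tilde W$ or $B_{M_j}$, the result is $O(M_j^{-1}\mathcal R)$. The term $P^r\tilde G$ in \eqref{veq} contributes $O(M_j^{\rho-1}\mathcal R)$. The term $P^\sigma v$ contributes, respectively,
\[
\re\langle i[P^\sigma,\tilde V]B_{M_1}v,v\rangle
\]
and
\[
2\im\int\overline{\tilde W}v\,P^\sigma B_{M_2}v+\im\int v\,[P^\sigma,\overline{\tilde W}]B_{M_2}v .
\]
Now \eqref{odd}, \eqref{comm} and $P^\sigma B_M=P^r-MP^rB_M$ yield
\[
\theta Q_1'=\sigma X+O\big((M_1^{\rho-1}+M_1L)\mathcal R\big),\qquad\theta Q_2'=2Y+O(M_2\mathcal R).
\]
Take $M_2=16K$, then $M_1$ large in terms of $K$ and $N$, and then $L_0$ small. The energy
\[
\mathcal E=\frac12\norm v^2+\frac{N+r/2}\alpha Q_1+\frac1{2\beta}Q_2
\]
then satisfies $\mathcal E\sim\norm v^2$ and $\theta\mathcal E'\lesssim\mathcal R$.

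If $\mu>0$, the two phases in \eqref{veq} differ from $1$ by $O(\mu)$. Since $B_M$ gains $\alpha$ derivatives, the additional terms in $\theta\mathcal E'$ are at most
\[
-\sin(\mu/\beta)\norm{P^{\sigma/2}v}^2+C_{K,N}\,\mu\big(\norm v_{(r/2)}^2+\mathcal R\big).
\]
As $r<\sigma$, this is at most $C'_{K,N}\mu\mathcal R$. So $\theta\mathcal E'\lesssim\mathcal R$ still holds for $\mu\le\mu_1$.

\textbf{Step 4.} We have $t^{\beta-1}\theta^{-1}\le t^{\beta-1}+\theta^{-1}$. Gronwall's inequality and \eqref{y} give, for some $C=C(K)\ge1$,
\[
\norm{v(t)}\lesssim\theta^{-C}\norm{w(0)}+\int_0^t\Big(\frac{\theta'}\theta\Big)^C\,\frac{t'^{\beta-1}}{\theta'}\big(t'^{\beta-1}\norm{w(0)}+\mathcal A\,\theta'^{-\Lambda}\big)\,dt' .
\]
For $\Lambda\ge2C$, the bound $\theta/\theta'\le e^{-(t-t')}$ shows that
\[
\int_0^t(\theta/\theta')^{\Lambda-C}\big(t'^{\beta-1}+\theta'^{-1}\big)\,dt'\lesssim\Lambda^{-\beta}.
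\]
Together with \eqref{y}, this gives $\theta^\Lambda\norm w\lesssim\norm{w(0)}+\Lambda^{-\beta}\mathcal A$. For large $\Lambda$ we absorb the part of $\mathcal A$ that contains $w$.
\end{proof}

\subsection{Estimates for higher derivatives}

We first bound the time derivative. We use the standard inequality
\begin{equation}\label{fracinf}
\norm{|D|^\alpha\phi}_{L^\infty}\lesssim\norm\phi_{L^\infty}^{1-\alpha/2}\norm{\nabla^2\phi}_{L^\infty}^{\alpha/2}.
\end{equation}

\begin{lemma}\label{time}
Let $u$ be a smooth solution of \eqref{resc} on $[0,t^*]$, or a continuous solution independent of $x$. If $\ell^j|\nabla^ju|\le K\theta^{-\gamma}$ for $0\le j\le4$, then $u$ is $C^1$ in $t>0$ and $|\partial_tu|\le C_K\,t^{\beta-1}\theta^{-\gamma-1}$.
\end{lemma}

\begin{proof}
Let $G=hu+g(u)$. By \eqref{fracinf}, $|G|\lesssim\theta^{-\gamma-\beta}$ and $|hG|\lesssim\theta^{-\gamma-2\beta}$. The operator $I^\beta$ maps $L^\infty$ to $C^\beta$. Applying this to the integral equations for $u$ and $hu$ gives
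\[
|G(t)-G(t')|\lesssim(t-t')^\beta\theta^{-\gamma-2\beta},\qquad t'\le t .
\]
Since $\beta>1-\beta$, we may use Marchaud's formula
\[
\Gamma(\beta)\,\partial_tI^\beta G(t)=t^{\beta-1}G(t)+(1-\beta)\int_0^t\frac{G(t)-G(t')}{(t-t')^{2-\beta}}\,dt' .
\]
We use the H\"older bound where $t-t'\le\theta$, and the bound on $|G|$ elsewhere.
\end{proof}

\begin{proposition}\label{high}
Let $0\le\nu<\frac1\sigma$, $\eta>0$, $j_0\in\mathbb N$ and $K_0\ge1$. There is an even integer $N>j_0+\frac d2$ with the following property. Given $K_1,R\ge1$, there are $\epsilon_0,\mu_0,C>0$ such that, for $\epsilon\le\epsilon_0$ and $\mu\le\mu_0$, every smooth solution of \eqref{resc} on $[0,t^*]$, $t^*<1$, with $\norm{u(0)}_{H^N}\le R$ and
\begin{equation}\label{boot}
|u|\le K_0\theta^{-\gamma},\qquad|\nabla u|\le K_1\theta^{-\gamma-\nu}
\end{equation}
satisfies
\begin{equation}\label{derivs}
|\nabla^ju|\le C\theta^{-\gamma-j\nu-\eta},\qquad j\le j_0 .
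\end{equation}
Moreover, for each even $N'\ge N$ there is $C'$, independent of $\epsilon,\mu,t^*$ and $u$, such that for $\mu\le1/C'$,
\begin{equation}\label{persist}
\norm{u(t)}_{H^{N'}}\le C'\theta^{-C'}\norm{u(0)}_{H^{N'}} .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $j_0\ge J$ and $\eta\le\frac1\sigma-\nu$. We argue by continuity, under the extra hypothesis
\begin{equation}\label{weak}
\ell^{j-1}|\nabla^ju|\le\theta^{-\gamma-\nu},\qquad2\le j\le J,
\end{equation}
which holds at $t=0$ for small $\epsilon$. Since $\ell\theta^{-\nu}\le\epsilon^{1/\alpha}$, it implies
\begin{equation}\label{weak2}
\ell^j|\nabla^ju|\le K_1\epsilon^{1/\alpha}\theta^{-\gamma}\le\theta^{-\gamma},\qquad1\le j\le J .
\end{equation}
By Lemma \ref{time}, the coefficients $V,W$ used below, which are homogeneous polynomials of degree $p-1$ in $u,\bar u$, satisfy the hypotheses of Proposition \ref{energy} with $K=K(K_0)$ and $L=O(\epsilon^{1/\alpha})$. For small $\epsilon$, the constant $C_1$ therefore depends only on $K_0$. Other constants in this proof may depend on $K_0,K_1,N,R$.

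Taking $V=|u|^{p-1}$, $W=F=0$ and $N=0$ gives
\begin{equation}\label{L2}
\norm{u(t)}\le C_1\theta^{-C_1}\norm{u(0)}.
\end{equation}
Next, $w=\Delta^{N/2}u$ solves \eqref{lin} with $V=\frac{p+1}2|u|^{p-1}$, $W=\frac{p-1}2|u|^{p-3}u^2$ and
\[
F=F_1+N\,\nabla\cV\cdot\langle\ell D\rangle^{-2}\nabla\Delta^{N/2-1}u .
\]
Here $F_1$ collects the terms of $\Delta^{N/2}g(u)$ in which no factor has more than $N-2$ derivatives. We claim that
\begin{equation}\label{F}
\theta^\beta\norm F_{(2)}\lesssim\epsilon^{1/\alpha}\norm{\nabla^Nu}+\sum_{j=1}^N\theta^{-j\nu}\norm{\nabla^{N-j}u}.
\end{equation}
For the second part of $F$, this follows from $\theta^\beta\ell^{j-1}|\nabla^j(V,W)|\lesssim\theta^{-\nu}$, $1\le j\le3$. For $F_1$ we use the Gagliardo--Nirenberg--Moser inequality
\[
\norm{\nabla^{j_1}u\cdots\nabla^{j_q}u}\lesssim\norm{\nabla^lu}_{L^\infty}^{q-1}\norm{\nabla^{j_1+\dots+j_q-l(q-1)}u},\qquad j_1,\dots,j_q\ge l,
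\]
where $q\ge2$ is the number of differentiated factors. The choice $l=1$ bounds $F_1$ itself. It also bounds the terms of $\ell^2\Delta F_1$ with $q\ge3$, after applying \eqref{weak2} to two of the factors $\norm{\nabla u}_{L^\infty}$. In a term of $\ell^2\Delta F_1$ with $q=2$, both orders are at least $2$, and we use $l=2$ and \eqref{weak2}. This proves \eqref{F}.

By interpolation, the sum in \eqref{F} is at most $c\norm{\nabla^Nu}+C_c\theta^{-N\nu}\norm u$ for any $c>0$. We apply \eqref{en} with $\Lambda=C_1+N\nu$, use \eqref{L2}, and absorb the top-order term. For small $\epsilon$ this gives
\[
\norm{\nabla^Nu}\lesssim\theta^{-C_1-N\nu}\norm{u(0)}_{H^N}.
\]
Now $\norm{\nabla^ju}_{L^\infty}\lesssim\norm u_{L^\infty}^{1-\vartheta}\norm{\nabla^Nu}^\vartheta$ with $\vartheta=j/(N-\frac d2)$. This gives \eqref{derivs} provided that
\[
j_0\big(C_1+\tfrac{d\nu}2\big)\le\eta\big(N-\tfrac d2\big),
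\]
and such an $N$ exists because $C_1$ does not depend on $N$. For $j\ge2$, \eqref{derivs} gives $\ell^{j-1}|\nabla^ju|\lesssim\epsilon^{1/\alpha}\theta^{-\gamma-\nu}$. This improves \eqref{weak} and closes the continuity argument.

Finally, \eqref{F} also holds with $N'$ in place of $N$. We use the general form of \eqref{en}, with $\Lambda$ so large that the factor $\Lambda^{-\beta}$ absorbs the top-order term. This proves \eqref{persist} without decreasing $\epsilon_0$.
\end{proof}

\section{The equation without dispersion}\label{sec:ode}

\subsection{The function $m$}

\begin{lemma}\label{symbol}
There is exactly one $\kappa\in\RR$ for which $m(\gamma-i\kappa)$ is real, and this value $m_*$ is positive. With $z=\gamma-i\kappa$, the function
\[
\mathcal K(\lambda)=\frac{m(z+\lambda)-m(z)}\lambda
\]
has positive real part for $\re\lambda\ge0$. Moreover, $\varpi(\omega)=\re\mathcal K(i\omega)$ satisfies
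\begin{equation}\label{weight}
\varpi(\omega)\sim\langle\omega\rangle^{\beta-1}\quad(\omega\ge0),\qquad\varpi(\omega)\sim\langle\omega\rangle^{\beta-2}\quad(\omega\le0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_1=\frac{1-\beta}2-\gamma>0$, and for now let $\kappa\in\RR$ be arbitrary. Cauchy's Beta integral states that
\[
\int_0^{2\pi}\big(2\sin\tfrac y2\big)^{\beta-1}e^{icy}\,dy=\frac{2\pi\,\Gamma(\beta)\,e^{i\pi c}}{\Gamma(\frac{\beta+1}2+c)\,\Gamma(\frac{\beta+1}2-c)} .
\]
For $c=\gamma_1+i\kappa$, the reflection formula turns the right side into $\Gamma(\beta)(1-e^{-2\pi iz})/m(z)$. Hence $\im(1/m(z))$ is a smooth positive function of $\kappa$ times
\begin{equation}\label{sign}
\int_0^{2\pi}\big(2\sin\tfrac y2\big)^{\beta-1}\Big[\sin(\gamma_1y)\,e^{\kappa(2\pi-y)}-\sin(\gamma_1y+2\pi\gamma)\,e^{-\kappa y}\Big]dy .
\end{equation}
Both sines in the bracket are positive, because $2\pi(\gamma_1+\gamma)<\pi$. So \eqref{sign} has positive derivative in $\kappa$, and tends to $\pm\infty$ as $\kappa\to\pm\infty$. It therefore has exactly one zero, which is simple. We fix $\kappa$ to be this zero. Then $\varpi(\omega)=\omega^{-1}\im m(z+i\omega)$ is positive for all $\omega$, including $\omega=0$.

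Expanding Euler's Beta integral gives $\Gamma(z)/\Gamma(z+\beta)=\sum_{n\ge0}c_n/(z+n)$ with $c_n>0$. This has positive real part, so $\arg m(z)\in(-\frac\pi2,\pi)$ and $m_*>0$.

By Stirling's formula,
\[
m(\gamma+iy)=i^\beta(iy-\gamma_1)^\beta\big(1+O(y^{-2})\big).
\]
The imaginary part is asymptotic to $\sin(\pi\beta)y^\beta$ as $y\to+\infty$, and to $-\beta\gamma_1|y|^{\beta-1}$ as $y\to-\infty$. This proves \eqref{weight}. Since $\mathcal K$ tends to zero at infinity in the right half-plane, the minimum principle gives $\re\mathcal K>0$ there.
\end{proof}

\begin{rem}\label{optimal}
If $\gamma_1=0$, then \eqref{sign} is negative for every $\kappa$. By the maximum principle, $\im(1/m)<0$ on the half-plane $\re\lambda\ge\frac{1-\beta}2$. Thus \eqref{kappa} has no solution when $p\le\frac{1+\beta}{1-\beta}$.
\end{rem}

Let $\cH$ be the Hilbert space of distributions on $\RR$ with
\[
\norm q_\cH^2=\frac1{2\pi}\int\varpi(\omega)|\hat q(\omega)|^2\,d\omega<\infty,\qquad\hat q(\omega)=\int q(s)e^{-i\omega s}\,ds .
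\]
By \eqref{weight}, $L^2\subset\cH\subset H^{-1}$, and $C_c^\infty$ is dense in $\cH$.

\begin{lemma}\label{trunc}
If $q\in\cH\cap L^2_{\rm loc}$, then $\int_R^{R+1}\norm{1_{(S,\infty)}q}_\cH^2\,dS\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Write $1_{(0,\infty)}=\chi_1+\chi_2$, with $\chi_1$ smooth and $\chi_2$ compactly supported. Let $\Pi$ be a smooth cutoff to positive frequencies. Then
\[
\norm q_\cH\sim\norm q_{H^{\beta/2-1}}+\norm{\Pi q}_{H^{(\beta-1)/2}},
\]
and $[\Pi,\chi_1]$ gains a derivative. So the translates $\chi_1(\cdot-S)$ are uniformly bounded multipliers on $\cH$. By density, $\chi_1(\cdot-S)q\to0$ in $\cH$ as $S\to\infty$.

Next, $|\hat\chi_2|^2\lesssim\langle\omega\rangle^{-2}$, and \eqref{weight} gives $\varpi*\langle\cdot\rangle^{-2}\lesssim\varpi$. By Plancherel's theorem in $S$,
\[
\int_\RR\norm{\chi_2(\cdot-S)q}_\cH^2\,dS\lesssim\int\big(\varpi*\langle\cdot\rangle^{-2}\big)|\hat q|^2\,d\omega\lesssim\norm q_\cH^2 .
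\]
The tails of this convergent integral tend to zero.
\end{proof}

\subsection{Self-similar variables}

Suppose that $i^\beta\partial_t^\beta\phi=g(\phi)+F$ and $\phi(0)=1$. For \emph{any} $T>0$, set
\[
t=T(1-e^{-s}),\qquad\psi(s)=T^\gamma e^{-zs}\phi(t)=T^{i\kappa}(T-t)^z\phi(t).
\]
With convolutions taken over $[0,s]$, the integral equation becomes
\begin{equation}\label{volt}
\psi=T^\gamma e^{-zs}+\cJ*\big(g(\psi)+\varphi\big),\qquad\cJ(s)=\frac{i^{-\beta}}{\Gamma(\beta)}(1-e^{-s})^{\beta-1}e^{-zs},
\end{equation}
where $|\varphi|=(T-t)^{\gamma+\beta}|F|$. The Laplace transform of $\cJ$ is $1/m(z+\lambda)$.

Now take $\phi=\Phi$, let $[0,T_0)$ be its maximal interval of existence, and write $\psi=\psi_T$. By Lemma \ref{time} and scaling, $\Phi'=O(t^{\beta-1})$ on compact subintervals, so $\psi'$ is locally in $L^2$. The same change of variables in the Caputo derivative gives
\[
g(\psi)=\cN*(\psi'+z\psi),\qquad\cN(s)=\frac{i^\beta}{\Gamma(1-\beta)}(e^s-1)^{-\beta}e^{-zs}.
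\]
The Laplace transform of $\cN$ is $m(z+\lambda)/(z+\lambda)$. Let $\cN_1(s)=z\int_s^\infty\cN$, so that $\cN_1(0)=m_*$. Integrating by parts,
\begin{equation}\label{grad}
(\cN-\cN_1)*\psi'=g(\psi)-m_*\psi+T^\gamma\cN_1 .
\end{equation}
The kernel $\cN-\cN_1$ is integrable, and its Laplace transform is $\mathcal K$.

The Fourier transform of $\cN_1(|s|)$ is $O(\langle\omega\rangle^{\beta-2})$. So by \eqref{weight}, $\mathcal L(q)=\re\int\cN_1(|s|)\,\bar q\,ds$ extends to a bounded real-linear functional on $\cH$. Define
\[
\cU(\psi)=\frac{|\psi|^{p+1}}{p+1}-\frac{m_*}2|\psi|^2,\qquad\cI_T(q)=\norm q_\cH^2-T^\gamma\mathcal L(q)+\cU(T^\gamma),
\]
and note that $\cU(\psi)-\cU(A)\gtrsim(|\psi|-A)^2$. Multiply \eqref{grad} by $\overline{\psi'}$, integrate over $[0,S]$ and take real parts. Plancherel's theorem gives the basic identity
\begin{equation}\label{id}
\cI_T\big(1_{[0,S]}\psi_T'\big)=\cU(\psi_T(S))\qquad\text{whenever }T(1-e^{-S})<T_0 .
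\end{equation}

\begin{proposition}\label{odeblow}
We have $T_0<\infty$. The function $\psi=\psi_{T_0}$ satisfies $|\psi(s)|\to A$ and $\sup_{0\le s'\le1}|\psi(s+s')-\psi(s)|\to0$ as $s\to\infty$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We have $\cI_T\ge\cU(T^\gamma)-CT^{2\gamma}\ge1$ for large $T$. If such a $T$ were smaller than $T_0$, then $\psi_T(S)\to0$ as $S\to\infty$, contradicting \eqref{id}. Hence $T_0<\infty$. Since bounded solutions can be continued, $\Phi$ is unbounded.

\textbf{Step 2.} Let $t_n\to T_0$ be any sequence with $|\Phi(t_n)|\to\infty$. Put
\[
T_n=t_n+|A/\Phi(t_n)|^{1/\gamma},\qquad S_n=\log\frac{T_n}{T_n-t_n},\qquad q_n=1_{[0,S_n]}\psi_{T_n}' .
\]
Then $T_n\to T_0$, $S_n\to\infty$ and $|\psi_{T_n}(S_n)|=A$. By \eqref{id}, $\cI_{T_n}(q_n)=\cU(A)$. So $q_n$ is bounded in $\cH$, and $\cI_{T_0}(q_n)\to\cU(A)$. Since $\psi_{T_n}\to\psi$ locally uniformly, $q_n$ converges weakly in $\cH$ to $q=1_{[0,\infty)}\psi'$. Therefore $\cI_{T_0}(q)\le\cU(A)$.

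On the other hand, \eqref{id} and Lemma \ref{trunc} give
\[
\cI_{T_0}(q)=\lim_{R\to\infty}\int_R^{R+1}\cU(\psi(S))\,dS\ge\cU(A).
\]
So equality holds, and $\norm{q_n}_\cH\to\norm q_\cH$. We conclude that
\begin{equation}\label{strong}
q_n\to q\ \text{ strongly in }\cH,\qquad\lim_{R\to\infty}\int_R^{R+1}(|\psi|-A)^2\,ds=0 .
\end{equation}

\textbf{Step 3.} Let $I_n\subset[0,S_n]$ be intervals of length $\sim1$ that move to infinity. By \eqref{strong}, both $q$ and $q_n$ tend to zero in $H^{-1}(I_n)$. Hence
\begin{equation}\label{osc}
\inf_{c\in\mathbb C}\norm{\psi-c}_{L^2(I_n)}\to0,\qquad\inf_{c\in\mathbb C}\norm{\psi_{T_n}-c}_{L^2(I_n)}\to0 .
\end{equation}
The first limit does not require $I_n\subset[0,S_n]$.

Let $d_n=\max(T_0,T_n)-t_n$. Pass to a subsequence along which $(T_0-t_n)/d_n\to x_0$ and $(T_n-t_n)/d_n\to x_1$, so that $\max(x_0,x_1)=1$. Consider the times $t=t_n-d_n\tau$ with $1\le\tau\le2$. By \eqref{strong}, $(T_0-t)^\gamma|\Phi(t)|\to A$ in $L^2(d\tau)$. It follows that
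\[
(T_n-t)^\gamma|\Phi(t)|\to A\Big(\frac{x_1+\tau}{x_0+\tau}\Big)^\gamma\quad\text{in }L^2(d\tau).
\]
By \eqref{osc} this limit is constant, so $x_0=x_1=1$. This means that $(T_0-t_n)^\gamma|\Phi(t_n)|\to A$.

\textbf{Step 4.} We have shown that $|\psi|\to A$ along every sequence on which $|\Phi|\to\infty$. If the full limit failed, the intermediate value theorem would give a sequence $s_n\to\infty$ on which $|\psi|$ equals a positive constant other than $A$. Then $|\Phi|\to\infty$ along it, which is a contradiction. So $|\psi|\to A$. By \eqref{volt}, $\psi$ is then uniformly continuous, and \eqref{osc} gives the last assertion.
\end{proof}

\subsection{Stability}

The linearization of \eqref{volt} around a constant of modulus $A$ has two modes that do not decay. They come from the phase and from the blow-up time, and the next lemma shows that there are no others.

\begin{lemma}\label{modes}
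There is $\delta_0\in(0,\frac\gamma2)$ with the following property. Let $0<\delta<\delta_0$, and let $\chi,e$ be continuous on $[0,S]$, with
\[
\chi=m_*\cJ*\big(\chi+(p-1)\re\chi\big)+e,\qquad\chi(S)=0 .
\]
Then $\sup\exp(\delta s)|\chi(s)|\le C_\delta\sup\exp(\delta s)|e(s)|$, where $C_\delta$ does not depend on $S$.
\end{lemma}

\begin{proof}
Put $c=\frac{p-1}2m_*$, $\mathcal K^*(\lambda)=\overline{\mathcal K(\bar\lambda)}$, $m_1(\lambda)=m(z+\lambda)$ and $m_2(\lambda)=\overline{m_1(\bar\lambda)}$. The pair $(\chi,\bar\chi)$ solves a convolution system with right side $\mathbf e=(e,\bar e)$ and symbol
\[
\mathcal M(\lambda)=\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix}^{-1}\begin{pmatrix}\lambda\mathcal K-c&-c\\-c&\lambda\mathcal K^*-c\end{pmatrix}.
\]
This is holomorphic for $\re\lambda>-\gamma$, and equals $\mathrm{Id}+O(|\lambda|^{-\beta})$ at infinity. For $\re\lambda\ge0$,
\[
\det\mathcal M=\frac{\mathcal K\mathcal K^*}{m_1m_2}\,\lambda\,\big(\lambda-Z(\lambda)\big),\qquad Z=\frac c{\mathcal K}+\frac c{\mathcal K^*}.
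\]
By Lemma \ref{symbol}, $Z$ maps the closed right half-plane into the open one. In particular it is not an automorphism. Since $\mathcal K(1)=\beta m_*/z$, we have $Z(1)=1$. By the Schwarz lemma, $1$ is the only fixed point of $Z$, and $|Z'(1)|<1$.

So for some $\delta_0\in(0,\frac\gamma2)$, the only zeros of $\det\mathcal M$ in $\re\lambda\ge-\delta_0$ are simple zeros at $0$ and $1$. The kernels of $\mathcal M$ at these points are spanned by $(1,-1)$ and $(z,\bar z)$. Thus
\[
\mathcal M^{-1}=\mathrm{Id}+\frac{\Pi_0}\lambda+\frac{\Pi_1}{\lambda-1}+\mathcal G(\lambda),
\]
where the ranges of $\Pi_0,\Pi_1$ are these two lines, and $\mathcal G$ is holomorphic and $O(\langle\lambda\rangle^{-\beta})$ in $\re\lambda\ge-\delta_0$. Since $\beta>\frac12$, the Paley--Wiener theorem shows that $\mathcal G$ is the Laplace transform of a kernel $G$ with $\exp(\delta_0s)G\in L^2$. Hence $\exp(\delta s)G\in L^1$, and
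\[
(\chi,\bar\chi)=\mathbf e+G*\mathbf e+\int_0^s\big(\Pi_0+\exp(s-s')\Pi_1\big)\mathbf e(s')\,ds' .
\]
Normalize $\sup\exp(\delta s)|e|=1$, and write $\int_0^s=\int_0^S-\int_s^S$. We obtain
\[
(\chi,\bar\chi)=c_0(1,-1)+c_1\exp(s)\,(z,\bar z)+O(\exp(-\delta s))
\]
for some constants $c_0,c_1$. The two vectors are independent because $\re z\ne0$. So $\chi(S)=0$ forces $|c_0|+|c_1|\exp(S)\lesssim\exp(-\delta S)$, and the lemma follows.
\end{proof}

From the value of a function $\phi$ at one time we read off a predicted blow-up time and a phase:
\begin{equation}\label{read}
\Theta(t)=t+|A/\phi(t)|^{1/\gamma},\qquad a(t)=(\Theta(t)-t)^z\phi(t).
\end{equation}
Thus $\phi=a(\Theta-t)^{-z}$ and $|a|=A$. If $\phi(t)=0$ we set $\Theta(t)=\infty$.

\begin{proposition}\label{stable}
Let $0<\delta<\delta_0$. There are $t_*<T_0$ and $\epsilon_*,C>0$ with the following property. Let $t_1\ge t_*$, and let $\phi,F$ be continuous on $[0,t_1]$, with
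\[
i^\beta\partial_t^\beta\phi=g(\phi)+F,\qquad\phi(0)=1,\qquad|F|\le\epsilon_*(1+|\phi|)^{p-\delta/\gamma}.
\]
Then $T=\Theta(t_1)$ satisfies $T\le2T_0$, and
\begin{equation}\label{stab}
|(T-t)^z\phi(t)-a(t_1)|\le C(T-t)^\delta,\qquad0\le t\le t_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta>0$ be small, and let $\Psi(t)=(T_0-t)^z\Phi(t)$, which is bounded. By Proposition \ref{odeblow} we can choose $t_*$ so that $(T_0-t_*)^\delta\le\eta^2$, $\big||\Psi(t_*)|-A\big|\le\eta$ and
\begin{equation}\label{past}
\Big|\frac{\Psi(t)}{\Psi(t_*)}-1\Big|^2\le\eta^2\Big(\frac{T_0-t}{T_0-t_*}\Big)^\delta,\qquad0\le t\le t_* .
\end{equation}
By Gronwall's inequality, we can then choose $\epsilon_*\le1$ so that $|\phi-\Phi|\le\eta$ on $[0,t_*]$. Implicit constants below do not depend on $\eta$, $t_*$ or $\epsilon_*$.

We let $t_1$ increase from $t_*$, and set
\[
T=\Theta(t_1),\qquad\chi(t)=\frac{(T-t)^z\phi(t)}{a(t_1)}-1,\qquad\mathcal Y(t_1)=\sup_{t_*\le t\le t_1}\Big(\frac{T-t_*}{T-t}\Big)^\delta|\chi(t)| .
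\]
Then $\mathcal Y(t_*)=0$, and $\mathcal Y$ is continuous as long as $\phi(t_1)\ne0$.

Suppose that $\mathcal Y(t_1)\le\eta$. From $|\chi(t_*)|\le\eta$ we get $T-t_*=(1+O(\eta))(T_0-t_*)$. So $T\le2T_0$, and $|\phi(t_1)|=A(T-t_1)^{-\gamma}$ stays away from zero. For $t\le t_*$ we also get $T-t=(1+O(\eta))(T_0-t)$, and hence $1+\chi(t)=\Psi(t)/\Psi(t_*)+O(\eta)$. Together with \eqref{past}, this shows that on all of $[0,t_1]$,
\[
|\chi|\lesssim1,\qquad|\chi|^2\lesssim\eta^2\Big(\frac{T-t}{T-t_*}\Big)^\delta .
\]
In particular $1+|\phi|\lesssim(T-t)^{-\gamma}$, so the forcing in \eqref{volt} satisfies $|\varphi|\lesssim(T-t)^\delta$.

Insert $\psi=T^{i\kappa}a(t_1)(1+\chi)$ in \eqref{volt}, and use $m_*\int_0^s\cJ=1+O(e^{-\gamma s})$. As a function of $s$, $\chi$ solves the equation of Lemma \ref{modes}, and it vanishes at the final time. The error term in that equation is bounded by a constant times
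\[
e^{-\gamma s}+|\cJ|*\big(|\chi|^2+|\varphi|\big)\lesssim\eta^2\Big(\frac{T-t}{T-t_*}\Big)^\delta .
\]
The lemma gives the same bound for $|\chi|$ on $[0,t_1]$. For small $\eta$ this implies $\mathcal Y(t_1)\le\eta/2$, which closes the continuity argument and proves \eqref{stab}.
\end{proof}

Take $F=0$ and let $t_1\to T_0$. Using also Lemma \ref{time}, we find $a_0$ with $|a_0|=A$ such that on $[0,T_0)$,
\begin{equation}\label{Phi}
(T_0-t)^z\Phi(t)=a_0+O\big((T_0-t)^\delta\big),\qquad|t\Phi'(t)|\lesssim(T_0-t)^{-\gamma-1}.
\end{equation}

\section{Proof of Theorems \ref{thA} and \ref{thB}}\label{sec:proof}

\subsection{Setup}

We prove both theorems together, and refer to them as case A and case B. In case A we set $k=2$, so that $k>\sigma$ in both cases. Fix
\[
0<\delta<\min\Big(\delta_0,\frac{\beta-\alpha/k}3\Big),\qquad\eta=\frac\delta{24k},\qquad\nu=\frac1k+\eta .
\]
Then $\alpha\nu+\eta\le\beta-2\delta$, and in particular $\nu<\frac1\sigma$. Let $\theta_n=2^{-n}$ and $t_n=1-\theta_n$.

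We solve \eqref{resc} with $\mu>0$ and with data $f_b$ depending on a small parameter $b$. This parameter will be chosen so that blow-up occurs at $t=1$. We also define a functional $c$, which lists the quantities that must vanish.

\emph{Case A.} For $b\in\RR$, let $T_b=T_0\norm f_{L^\infty}^{-1/\gamma}/(1+b)$, and set
\[
f_b=T_b^\gamma f,\qquad\epsilon=T_b^\beta,\qquad c(\Theta)=\inf\Theta-1 .
\]
For $\mu=0$, these problems are all rescalings of \eqref{eq} with the same datum $f$. The parameter $\epsilon$ is small when $\norm f_{L^\infty}$ is large.

\emph{Case B.} Let $\chi\in C_c^\infty(\RR^d)$, with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Take $\epsilon$ small and independent of $b$. For real $b=(b_\iota)$, indexed by the multi-indices with $|\iota|<k$, set
\[
f_b=T_0^\gamma\,\chi(x)\Big(1+|x|^k+\sum_{|\iota|<k}b_\iota x^\iota\Big)^{-\gamma},\qquad c(\Theta)=\Big(\frac{\partial^\iota(\Theta-1)(0)}{\iota!}\Big)_{|\iota|<k}.
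\]

In both cases we use the norms $|b|_n=\max_\iota\theta_n^{|\iota|/k-1}|b_\iota|$, where only $\iota=0$ occurs in case A. They satisfy $|b|_n\le|b|_{n+1}\le2|b|_n$.

Without dispersion, the solution and its blow-up time at the point $x$ are
\[
u^0(t,x)=f_b(x)\,\Phi\big(T_0t/\tau_b(x)\big),\qquad\tau_b(x)=T_0|f_b(x)|^{-1/\gamma}.
\]
Let $\Theta_b=\Xi(\tau_b)$, where $\Xi(\tau)\le\tau$ is smooth and nondecreasing, equal to $\tau$ for $\tau\le\frac32$ and constant for $\tau\ge2$. Let $a_b$ be $a_0f_b(\tau_b/T_0)^z$ times a smooth function of $\tau_b$ with values in $[0,1]$, equal to $1$ for $\tau_b\le\frac32$ and to $0$ for $\tau_b\ge2$. Then $c(\Theta_b)=b$.

Let $A_1=\sup(T_0-t)^\gamma|\Phi(t)|\ge A$ and $K_0=4A_1+2$. Let $N$ be given by Proposition \ref{high} for this $K_0$ and $\nu$, with $j_0=2k$ and with $\gamma\eta/2$ in place of $\eta$. This is the integer in Theorem \ref{thA}. The data $f_b$ are bounded in $H^N$, and $\Theta_b,a_b$ are bounded in $C^{2k}$. From now on, constants may depend on these bounds. In case A this means that they depend on $R$.

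\begin{lemma}\label{geom}
There is $\varsigma\in(0,\frac1{10})$ with the following property. If $|b|_0\le\varsigma$, $\norm{\Theta-\Theta_b}_{C^k}\le\varsigma$ and $|c(\Theta)|_n\le2\varsigma$, then for $0\le t\le t_{n+1}$,
\[
\Theta-t\ge\theta/2,\qquad|\nabla^j\Theta|\lesssim(\Theta-t)^{1-j/k}\quad(1\le j\le k).
\]
In case B we also have $\Theta-t\sim\theta+\min(|x|^k,1)$.
\end{lemma}

\begin{proof}
Note that $\theta_n\le2\theta$. In case A, $\Theta\ge1-4\varsigma\theta$. Moreover, every nonnegative function $\phi$ on $\RR^d$ satisfies $|\nabla\phi|^2\le2\norm{\nabla^2\phi}_{L^\infty}\phi$, and we apply this to $\phi=\Theta-t$.

In case B, Taylor's formula and the inequality $\theta^{1-l/k}|x|^l\le\theta+|x|^k$ give, for $|x|\le\frac12$ and $0\le j\le k$,
\[
\big|\nabla^j(\Theta-1-|x|^k)\big|\lesssim\varsigma\,(\theta+|x|^k)^{1-j/k}.
\]
For $|x|\ge\frac12$ we have $\Theta-1\ge2^{-k-1}$ if $\varsigma$ is small.
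\end{proof}

Let $n_0$ be a large integer, $\bar t=t_{n_0}$, $\bar\theta=\theta_{n_0}$, and $\cB=\{b:|b|_{n_0}\le\varsigma\}$. For $b\in\cB$ and $t\le\bar t$, \eqref{Phi} and Lemma \ref{geom} with $\Theta=\Theta_b$ give
\begin{equation}\label{u0}
|u^0|\le A_1(\tau_b-t)^{-\gamma}\le2A_1\theta^{-\gamma},\qquad|\nabla u^0|\le A_2\theta^{-\gamma-1/k},
\end{equation}
with $A_2$ independent of $n_0$. We set $K_1=2A_2+2$.

Implicit constants below do not depend on $n_0,b,\epsilon,\mu$ or on time. We take $n_0$ large first, and then $\epsilon$ small in terms of $n_0$. We always assume $0<\mu\le\mu_0$.

\subsection{Pointwise estimates}

In this subsection $b\in\cB$, and we suppose that \eqref{boot} holds on $[0,t^*]$. Proposition \ref{high} and \eqref{fracinf} give
\begin{equation}\label{input}
|\nabla^ju|\lesssim\theta^{-\gamma-j\nu-\gamma\eta/2}\quad(j\le2k),\qquad|hu|\lesssim\epsilon\,\theta^{-\gamma-\beta+2\delta}.
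\end{equation}
In particular, $hu$ and $\nabla hu$ are $O_{n_0}(\epsilon)$ for $t\le\bar t$. For small $\epsilon$, Gronwall's inequality at each $x$ gives
\begin{equation}\label{close}
|u-u^0|+|\nabla(u-u^0)|\le1,\qquad t\le\min(\bar t,t^*).
\end{equation}

Now assume $t^*\ge\bar t$. Define $\Theta(t,x)$ and $a(t,x)$ by \eqref{read}, with $\phi=u(\cdot,x)$. By \eqref{Phi} and \eqref{close},
\begin{equation}\label{compare}
1+|u(\bar t,x)|\sim1+(\tau_b(x)-\bar t)^{-\gamma}.
\end{equation}
The same two estimates show that, at points where $\min(\Theta(\bar t),\Theta_b)-\bar t\le5\bar\theta^{1-\eta}$,
\begin{equation}\label{initial}
|\Theta(\bar t)-\Theta_b|\lesssim\bar\theta^{1+\delta/2},\qquad|a(\bar t)-a_b|\lesssim\bar\theta^{\delta/2}.
\end{equation}

\begin{lemma}\label{drift}
Let $\bar t\le t'\le t\le t^*$. At any point $x$ where $\Theta(t)-t\le5\theta^{1-\eta}$,
\[
|\Theta(t)-\Theta(t')|\lesssim\theta'^{\,1+\delta/2},\qquad|a(t)-a(t')|\lesssim\theta'^{\,\delta/2}.
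\]
\end{lemma}

\begin{proof}
We omit $x$, and set $\gamma'=\gamma(1-2\eta)$. Suppose that $t_1\in[\bar t,t]$ and
\begin{equation}\label{big}
|u(t')|\ge A\,\theta'^{-\gamma'}\qquad\text{for }\bar t\le t'\le t_1 .
\end{equation}
By \eqref{compare}, $\tau_b-\bar t\lesssim\bar\theta^{1-2\eta}$. So $|f_b|\sim1$ and $T_0\bar t/\tau_b\ge t_*$. By \eqref{input}, $|hu|\lesssim\epsilon/\bar\theta$ on $[0,\bar t]$, and $|hu|\lesssim\epsilon|u|^{p-\delta/\gamma}$ on $[\bar t,t_1]$. Thus Proposition \ref{stable} applies to $u(\tau_b\,\cdot/T_0)/f_b$. After rescaling, it gives
\begin{equation}\label{stab2}
|(\Theta(t_1)-t')^zu(t')-a(t_1)|\lesssim(\Theta(t_1)-t')^\delta,\qquad0\le t'\le t_1 .
\end{equation}
If \eqref{big} holds with $t_1=t$, the lemma follows, because $\Theta(t)-t'\le6\theta'^{1-\eta}$ and $(1-\eta)(1+\delta)\ge1+\frac\delta2$.

Otherwise, let $t_1$ be the first time in $[\bar t,t]$ with $|u(t_1)|\le A(1-t_1)^{-\gamma'}$. Then
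\[
|u(t')|\lesssim\big((1-t_1)^{1-2\eta}+t_1-t'\big)^{-\gamma},\qquad t'\le t_1 .
\]
This follows from \eqref{stab2} if $t_1>\bar t$, and from \eqref{u0}, \eqref{close} and \eqref{compare} if $t_1=\bar t$. By \eqref{beta}, the contribution of $[0,t_1]$ to $I^\beta g(u)$ at any later time is $O((1-t_1)^{-\gamma'})$. Also $|I^\beta hu|\lesssim\theta^{-\gamma+2\delta}\le\theta^{-\gamma'}$. So the continuous function $y(t'')=\sup_{t_1\le t'\le t''}\theta'^{\gamma'}|u(t')|$ satisfies, by the integral equation and \eqref{beta},
\[
y(t_1)\le A,\qquad y\lesssim1+\bar\theta^{2\eta\beta}y^p .
\]
For large $n_0$ this gives $y(t)\lesssim1$. But the hypothesis of the lemma says that $y(t)\gtrsim\theta^{-\gamma\eta}\ge\bar\theta^{-\gamma\eta}$, which is a contradiction for large $n_0$.
\end{proof}

The function $\Theta$ is only useful where $u$ is large, so we freeze it elsewhere. Let $\zeta_0:[0,\infty]\to[0,1]$ be smooth, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty]$. Put $\zeta(t,x)=\zeta_0\big((\Theta(t,x)-t)/\theta^{1-\eta}\big)$. For $n\ge n_0$ and $t_n\le t\le\min(t_{n+1},t^*)$, set
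\[
D_n(t)=\zeta(t)\big(\Theta(t)-\Theta(t_n)\big),\qquad\Omega_n(t)=\zeta(t)\arg\frac{a(t)}{a(t_n)},
\]
extended by zero outside the support of $\zeta(t)$. For $n=n_0-1$ we use the same formulas at the single time $t=\bar t$, with $\Theta_b,a_b$ in place of $\Theta(t_n),a(t_n)$. For $n\ge n_0$ and $t$ as above, let
\begin{align*}
\tilde\Theta(t)&=\Theta_b+\sum_{l=n_0-1}^{n-1}D_l(t_{l+1})+D_n(t),\\
\tilde a(t)&=a_b\exp\Big(i\sum_{l=n_0-1}^{n-1}\Omega_l(t_{l+1})+i\,\Omega_n(t)\Big).
\end{align*}
Call a point $x$ \emph{active} at time $t\ge\bar t$ if $\Theta(t,x)-t\le\theta^{1-\eta}$.

\begin{lemma}\label{incr}
For $n\ge n_0-1$ and $0\le j\le k$,
\begin{equation}\label{inc}
\norm{\nabla^jD_n}_{L^\infty}+\theta_n\norm{\nabla^j\Omega_n}_{L^\infty}\lesssim\theta_n^{1-j/k+\delta/8}.
\end{equation}
If $x$ is active at time $t$, then $\tilde\Theta(t)=\Theta(t)$ and $\tilde a(t)=a(t)$ near $x$. If it is not, then $|u(t,x)|\le A\theta^{-\gamma+\gamma\eta}$.
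\end{lemma}

\begin{proof}
For $j=0$, Lemma \ref{drift} and \eqref{initial} bound the left side of \eqref{inc} by $C\theta_n^{1+\delta/2}$.

On the support of $\zeta(t)$ we have $|u|\gtrsim\theta_n^{-\gamma+\gamma\eta}$ at time $t$. If $n\ge n_0$, the same holds at time $t_n$ by Lemma \ref{drift}. So \eqref{input} gives $|\nabla^ju|/|u|\lesssim\theta_n^{-j(\nu+\eta)}$ there, for $1\le j\le2k$. By the chain rule,
\[
\theta_n^{\eta-1}|\nabla^j\Theta|+|\nabla^ja|+|\nabla^j\zeta|\lesssim\theta_n^{-j(\nu+\eta)}.
\]
For $n=n_0-1$, the functions $\Theta_b$ and $a_b$ obey the same bounds on this set, by Lemma \ref{geom} and \eqref{initial}. Hence, for $j=2k$, the left side of \eqref{inc} is at most $C\theta_n^{-1-(4k+1)\eta}$. Interpolating between $j=0$ and $j=2k$ gives, for $j\le k$, an exponent of at least
\[
1-\frac jk+\frac\delta4-3k\eta=1-\frac jk+\frac\delta8 .
\]

If $x$ is active at time $t$, Lemma \ref{drift} gives $\Theta(t',x)-t'\le3\theta'^{1-\eta}$ for $\bar t\le t'\le t$. So all the cutoffs involved equal $1$ near $x$, and the sums telescope. The last assertion follows from \eqref{read}.
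\end{proof}

\subsection{Main argument}

Set $\cB_{n_0-1}=\cB$ and $c_{n_0-1}(b)=b$. For $n\ge n_0$, let $\cB_n$ be the set of $b\in\cB_{n-1}$ with the following two properties:
\begin{enumerate}
\item the solution exists on $[0,t_n]$, and satisfies \eqref{boot} there with constants $K_0/2$ and $K_1/2$;
\item the quantity $c_n(b)=c(\tilde\Theta(t_n))$ satisfies $|c_n(b)|_n\le\varsigma$.
\end{enumerate}

\begin{proposition}\label{step}
If $n\ge n_0-1$ and $b\in\cB_n$, then property (1) holds on $[0,t_{n+1}]$, and $|c_{n+1}(b)-c_n(b)|_n\lesssim\theta_n^{\delta/8}$.
\end{proposition}

\begin{proof}
The last bound follows from \eqref{inc} once (1) is known. Since $\mu>0$, bounded solutions can be continued. So it suffices to assume \eqref{boot} on $[0,t^*]$ with $t^*\le t_{n+1}$, and to halve its constants. For $n=n_0-1$ this follows from \eqref{u0} and \eqref{close}.

Let $n\ge n_0$ and $t_n\le t\le t^*$. For large $n_0$, \eqref{inc} gives
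\[
\norm{\tilde\Theta(t)-\Theta_b}_{C^k}\le\varsigma,\qquad|c(\tilde\Theta(t))|_n\le2\varsigma,\qquad|\nabla\tilde a(t)|\lesssim\theta^{-1/k}.
\]
So Lemma \ref{geom} applies to $\tilde\Theta(t)$. Near an active point $u=\tilde a(\tilde\Theta-t)^{-z}$. At such a point, therefore,
\begin{equation}\label{active}
|u|\le2A\theta^{-\gamma},\qquad|\nabla u|\le C\theta^{-\gamma-1/k}\le C\bar\theta^\eta\theta^{-\gamma-\nu}\le\tfrac18K_1\theta^{-\gamma-\nu}.
\end{equation}
The bound on $|u|$ also holds at the inactive points.

Suppose that $|\nabla u(t,x)|>\frac12K_1\theta^{-\gamma-\nu}$ for some $x$. By \eqref{input} with $j=2$, on a ball around $x$ of radius $c\,\theta^{\nu+\gamma\eta/2}$, with $c>0$ a small constant, $\nabla u$ differs from $\nabla u(t,x)$ by at most $\frac18K_1\theta^{-\gamma-\nu}$. By \eqref{active}, this ball contains no active point, so $|u|\le A\theta^{-\gamma+\gamma\eta}$ on it. But the oscillation of $u$ on the ball is $\gtrsim\theta^{-\gamma+\gamma\eta/2}$. For large $n_0$ this is a contradiction.
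\end{proof}

We can now finish the proof of the theorems.

\textbf{Step 1: choice of $b$.} By Proposition \ref{step} and continuous dependence, $c_{n+1}$ is continuous on $\cB_n$, and
\[
\cB_{n+1}=\{b\in\cB_n:|c_{n+1}(b)|_{n+1}\le\varsigma\}.
\]
So all these sets are closed. By Tietze's theorem, $c_{n+1}-c_n$ extends from $\cB_n$ to a continuous function $e_n$ on $\cB$, with $|e_n|_n\lesssim\theta_n^{\delta/8}$. For large $n_0$,
\[
\sum_{n\ge n_0-1}\sup_\cB|e_n|_n\le\varsigma/2 .
\]
So $-\sum_ne_n$ maps $\cB$ continuously into itself, and by Brouwer's theorem it has a fixed point $b$. If this $b$ lies in $\cB_n$, then
\[
c_{n+1}(b)=b+\sum_{l\le n}e_l(b)=-\sum_{l>n}e_l(b).
\]
Hence $|c_{n+1}(b)|_{n+1}\le\varsigma$, and $b\in\cB_{n+1}$. By induction, $b$ lies in every $\cB_n$. The corresponding solution exists on $[0,1)$ and satisfies \eqref{boot}.

\textbf{Step 2: the profile.} By \eqref{inc}, as $t\to1$ we have $\tilde\Theta(t)\to\Theta_*$ in $C^k$ and $\tilde a(t)\to a_*$ uniformly, with
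\[
|\tilde\Theta(t)-\Theta_*|\lesssim\theta^{1+\delta/8},\qquad|\tilde a(t)-a_*|\lesssim\theta^{\delta/8}.
\]
Moreover,
\begin{equation}\label{final}
c(\Theta_*)=0,\qquad\norm{\Theta_*-\Theta_b}_{C^k}\le\varsigma,\qquad|a_*|=|a_b| .
\end{equation}
So Lemma \ref{geom} applies to $\Theta_*$ for every $n$. It follows that $\min\Theta_*=1$, and that $\Theta_*-1\sim\min(|x|^k,1)$ in case B. The minimum is attained only within the compact set $\{\tau_b\le\frac32\}$, where $|a_*|=A$. We claim that
\begin{equation}\label{prof2}
|u-a_*(\Theta_*-t)^{-z}|\lesssim\theta^{-\gamma+\gamma\eta},\qquad\bar t\le t<1 .
\end{equation}
At active points this follows from $u=\tilde a(\tilde\Theta-t)^{-z}$ and the bounds above.

If $x$ is not active at time $t$, it suffices to show that $\Theta_*(x)-1\gtrsim\theta^{1-\eta}$. Suppose first that $x$ is active at time $\bar t$. Then at some $t'\in[\bar t,t]$ we have $\tilde\Theta(t',x)-t'=\Theta(t',x)-t'=\theta'^{1-\eta}$, and so $\Theta_*(x)-1\ge\frac12\theta'^{1-\eta}$. If $x$ is not active at time $\bar t$, then \eqref{initial} gives $\Theta_b(x)-\bar t\ge\frac12\bar\theta^{1-\eta}$, and so $\Theta_*(x)-1\ge\frac14\bar\theta^{1-\eta}$ by \eqref{inc}. This proves \eqref{prof2}.

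\textbf{Step 3: the limit $\mu\to0$.} The objects $b,u,\Theta_*,a_*$ depend on $\mu$, but the estimates do not. The functions $\nabla^k\Theta_*$ and $a_*$ are equicontinuous. Indeed, the series defining them converge uniformly in $\mu$, and each $D_n,\Omega_n$ is bounded in $C^{2k}$ uniformly in $\mu$. So along a sequence $\mu\to0$, the parameters $b$ converge, $\Theta_*$ converges in $C^k_{\rm loc}$, and $a_*$ converges locally uniformly. By \eqref{persist} and Lemma \ref{limit}, we may also assume that $u$ converges locally uniformly to a smooth solution on $[0,1)$ of \eqref{resc} with $\mu=0$.

Both \eqref{final} and \eqref{prof2} pass to the limit. In case A we use here that the minimum of $\Theta_*$ is attained in a fixed compact set. Undoing the rescaling, with $T=\epsilon^{1/\beta}$, gives a solution of \eqref{eq} that satisfies \eqref{profile}.

In case A its datum is $f$, and $T\norm f_{L^\infty}^{1/\gamma}=T_0/(1+b)$ with $|b|\le2^{-n_0}$. We may let $n_0\to\infty$ as $\norm f_{L^\infty}\to\infty$, so Theorem \ref{thA} follows. In case B the datum is $T^{-\gamma}f_b\in C_c^\infty$. By \eqref{profile}, $|u|\gtrsim(T-t)^{-\gamma}$ on the ball $|x|\le(T-t)^{1/k}$ for $t$ near $T$. This gives the $L^2$ bound and proves Theorem \ref{thB}.\qed

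\appendix

\section{On smooth solutions}\label{sec:app}

The results of this appendix do not use \eqref{super}.

\begin{lemma}\label{limit}
Let $u_n$ be smooth solutions of \eqref{resc} on $[0,t^*]$, with parameters $\mu_n\to0$ and $\epsilon_n\to\epsilon$. Suppose that they are bounded in $L^\infty_tH^s_x$ for each $s$. Then a subsequence converges locally uniformly to a smooth solution with parameters $0$ and $\epsilon$.
\end{lemma}

\begin{proof}
By the integral equation, $u_n$ is bounded in $C^\beta_tH^s_x$ for each $s$. So a subsequence converges locally uniformly, and weakly in each $H^s$ at every time, to a function in $C^\beta_tH^s_x$. This suffices to pass to the limit in the integral equation.
\end{proof}

\begin{proposition}\label{local}
For every $f\in H^\infty$, problem \eqref{eq} has a smooth solution on some interval $[0,T)$. Two smooth solutions with the same datum agree as long as both exist.
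\end{proposition}

\begin{proof}
Consider \eqref{resc} with $\mu>0$, $\epsilon=T^\beta$ and datum $T^\gamma f$. Apply Proposition \ref{high} with $\nu=0$ and $\eta=j_0=K_0=K_1=R=1$. For small $T$, \eqref{persist} and Sobolev embedding improve \eqref{boot} on $[0,\frac12]$. So the regularized solutions exist on this interval with uniform bounds, and Lemma \ref{limit} gives a solution for $\mu=0$.

Given two solutions on a compact interval, rescale that interval to $[0,\frac12]$. Their difference $w$ solves \eqref{lin} with $N=0$, $F=0$ and $w(0)=0$. Here $V$ and $W$ are the averages of $\frac{p+1}2|u|^{p-1}$ and $\frac{p-1}2|u|^{p-3}u^2$ over the segment joining the two solutions. By Lemma \ref{time}, Proposition \ref{energy} applies for some $K$ and $L$, and it gives $w=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R. Adami and A. Teta, \emph{A class of nonlinear Schr\"odinger equations with concentrated nonlinearity}, J. Funct. Anal. \textbf{180} (2001).

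\bibitem{BK} J. Bricmont and A. Kupiainen, \emph{Universality in blow-up for nonlinear heat equations}, Nonlinearity \textbf{7} (1994).

\bibitem{CHM} T. Cazenave, Z. Han and Y. Martel, \emph{Blowup on an arbitrary compact set for a Schr\"odinger equation with nonlinear source term}, arXiv:1906.02983.

\bibitem{CMZ} T. Cazenave, Y. Martel and L. Zhao, \emph{Finite-time blowup for a Schr\"odinger equation with nonlinear source term}, Discrete Contin. Dyn. Syst. \textbf{39} (2019).

\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, \emph{Stable Big Bang formation for Einstein's equations: the complete sub-critical regime}, J. Amer. Math. Soc. \textbf{36} (2023).

\bibitem{GS} N. Garofalo and G. Staffilani, \emph{Fully fractional Schr\"odinger equations with memory: well-posedness via extension}, arXiv:2609.01826.

\bibitem{GK} Y. Giga and R. V. Kohn, \emph{Asymptotically self-similar blow-up of semilinear heat equations}, Comm. Pure Appl. Math. \textbf{38} (1985).

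\bibitem{Grande} R. Grande, \emph{Space-time fractional nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. \textbf{51} (2019), 4172--4212; arXiv:1810.07327.

\bibitem{HL} J. Holmer and C. Liu, \emph{Blow-up for the 1D nonlinear Schr\"odinger equation with point nonlinearity II: supercritical blow-up profiles}, Commun. Pure Appl. Anal. \textbf{20} (2021).

\bibitem{HS} Y. Hong and Y. Sire, \emph{On fractional Schr\"odinger equations in Sobolev spaces}, Commun. Pure Appl. Anal. \textbf{14} (2015).

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem{KL} I. Kadar and W. Li, \emph{Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations}, arXiv:2602.02715.

\bibitem{KF} M. Kirane and A. Z. Fino, \emph{Some nonexistence results for space-time fractional Schr\"odinger equations without gauge invariance}, arXiv:2110.01797.

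\bibitem{Laskin} N. Laskin, \emph{Fractional Schr\"odinger equation}, Phys. Rev. E \textbf{66} (2002), 056108.

\bibitem{Lee} J. B. Lee, \emph{Strichartz estimates for space-time fractional Schr\"odinger equations}, J. Math. Anal. Appl. \textbf{487} (2020).

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. \textbf{227} (2022).

\bibitem{MZ} F. Merle and H. Zaag, \emph{Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$}, Duke Math. J. \textbf{86} (1997).

\bibitem{Naber} M. Naber, \emph{Time fractional Schr\"odinger equation}, J. Math. Phys. \textbf{45} (2004).

\bibitem{Podlubny} I. Podlubny, \emph{Fractional Differential Equations}, Academic Press, 1999.

\bibitem{Staffans} O. J. Staffans, \emph{Positive definite measures with applications to a Volterra equation}, Trans. Amer. Math. Soc. \textbf{218} (1976).

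\bibitem{SZL} X. Su, S. Zhao and M. Li, \emph{Local well-posedness of semilinear space-time fractional Schr\"odinger equation}, arXiv:1901.00394.

\bibitem{YZ} Y. Z. Yang and Y. Zhou, \emph{On the well-posedness of time-space fractional Schr\"odinger equation on $\RR^d$}, arXiv:2507.04433.

\bibitem{ZSL} Q. Zhang, H.-R. Sun and Y. Li, \emph{The nonexistence of global solutions for a time fractional nonlinear Schr\"odinger equation without gauge invariance}, Appl. Math. Lett. \textbf{64} (2017).

\end{thebibliography}
\end{document}
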